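\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
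\numberwithin{equation}{section}

\title[K-stability of Brieskorn--Hamm singularities]{Sasaki--Einstein metrics and local volumes of Brieskorn--Hamm singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when the link of a general weighted homogeneous Brieskorn--Hamm complete intersection is Sasaki--Einstein: in every codimension at least two, the Lichnerowicz bound is the only obstruction. When the bound fails, we compute the stability threshold. We also compute the local volume of a general klt Brieskorn--Hamm singularity with arbitrary exponents. The proofs specialize the equations to a system whose incidence graph is a forest.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Links of weighted homogeneous singularities are a main source of Einstein manifolds. The link of an isolated klt cone singularity is Sasaki--Einstein exactly when the cone is K-polystable \cite{CS19}, but there are few classes of singularities for which this condition has been decided in all dimensions.

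A classical test case is that of \emph{Brieskorn--Hamm singularities} \cite{Ham72}. These are the complete intersections $0\in Y\subset\bC^N$ defined by
\begin{equation}\label{e:hamm}
f_i=\sum_{j=1}^N c_{ij}x_j^{e_{ij}}=0\qquad(1\le i\le r),
\end{equation}
where $e_{ij}\ge2$. Suppose that $e_{ij}=d_i/a_j$, so that $f_i$ has degree $d_i$ when $x_j$ has weight $a_j$. We write
\[
n:=N-r\quad\text{and}\quad I:=\sum_j a_j-\sum_i d_i
\]
for the dimension and the index. Gauntlett, Martelli, Sparks and Yau \cite{GMSY07} deduced from the eigenvalue estimate of Lichnerowicz that a Sasaki--Einstein metric can exist only if $I<n\min_j a_j$. For $r=1$ the converse is known \cite{GK07,LST22}. We prove it in every higher codimension, for general coefficients.

\begin{thm}\label{t:main}
Let $a_1\le\dots\le a_N$ be positive integers with no common factor. Let $r\ge 2$, and let $d_1,\dots,d_r$ be such that every $d_i/a_j$ is an integer $\ge2$ and $I>0$. Let $Y$ be defined by general equations of the form \eqref{e:hamm}, or by general weighted homogeneous polynomials of degrees $d_i$. Then the orbifold quotient $(X,\Delta)$ of $Y\setminus 0$ satisfies the following:
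\begin{enumerate}
\item If $I<na_1$, then $(X,\Delta)$ is K-stable.
\item If $I=na_1$, then $(X,\Delta)$ is K-semistable and not K-polystable.
\item If $I>na_1$, then $\delta(X,\Delta)=na_1/I<1$.
\end{enumerate}
\end{thm}

The weights are not assumed to be well formed, and $X$ is usually singular.

\begin{cor}\label{c:SE}
In the setting of Theorem \ref{t:main}, the link of $Y$ admits a Sasaki--Einstein metric with Reeb vector field proportional to $(a_1,\dots,a_N)$ if and only if $I<na_1$.
\end{cor}

For example, take degrees $(6,9)$, one variable of weight $1$, and $k\ge5$ variables of weight $3$. The link is Sasaki--Einstein for $k=5,6$, while $\delta=(k-1)/(3k-14)<1$ for $k\ge7$.

\subsection{K-stability via Galois covers}
When all the $d_i$ are equal, the pair $(X,\Delta)$ attached to \eqref{e:hamm} is a Galois cover of a projective space branched along hyperplanes. Such covers were used to construct K\"ahler--Einstein metrics in \cite{AGP06,GK07}. Their K-stability can be read off from Fujita's criterion for hyperplane arrangements \cite{Fuj21} together with Zhuang's equivariance theorem \cite{Zhu21}; see \cite{LST22,ST21} for hypersurfaces.

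When the degrees differ, this cover is not available, and a general $X$ may have no automorphisms at all. Even the case $a_1=\dots=a_N=1$ was listed as open in \cite{XZ26}. That case of Theorem \ref{t:main} is due to Campo, DeVleming and Duarte Guerreiro \cite{CDG26}, who also treat certain smooth weighted complete intersections. Their paper is the closest earlier work. We do not use its results. For other results on weighted hypersurfaces, see \cite{CFST26}.

\subsection{Local volumes}
For arbitrary exponents, the singularity \eqref{e:hamm} is no longer a cone. One then asks for the valuation that minimizes the normalized volume of \cite{Li18}. For $a\in\bR^N_{>0}$, set $d_i(a):=\min_j e_{ij}a_j$ and
\[
\Phi(a):=\sum_j\big(a_j-\log a_j\big)-\sum_i\big(d_i(a)-\log d_i(a)\big).
\]

\begin{thm}\label{t:vol}
Fix $r\ge1$ and integers $e_{ij}\ge2$. Let $Y$ be defined by \eqref{e:hamm} with general coefficients, and assume that $0\in Y$ is klt. Then $\Phi$ attains its minimum on $[1,\infty)^N$. If $a$ is a minimum point, then the weights $a_j$ define a valuation $\wt_a$ on $Y$ that minimizes the normalized volume, and
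\[
\hvol(0,Y)=n^n\,\frac{\prod_i d_i(a)}{\prod_j a_j}.
\]
\end{thm}

In the weighted homogeneous case, there is a closed formula.

\begin{cor}\label{c:vol}
Let $Y$ be defined by \eqref{e:hamm} with general coefficients and with weights and degrees as in Theorem \ref{t:main}. Let $\theta\in(0,a_N)$ be the unique solution of
$\sum_j\max\{a_j-\theta,0\}=\sum_i(d_i-\theta)$. Then
\[
\hvol(0,Y)=(n\theta)^n\,\frac{\prod_i d_i}{\prod_j\max\{a_j,\theta\}}.
\]
\end{cor}

\subsection{Outline of the proof}
We first construct a singular K-polystable member of the family and then deform it.

\subsubsection{Forests}
Set $\kappa:=I/n$ and assume $\kappa<a_1$. The identity
$\sum_i(d_i-\kappa)=\sum_j(a_j-\kappa)$
lets us view the equations as suppliers and the variables as consumers in a transportation problem. Such a problem has a solution supported on a forest. We keep only the monomials $x_j^{e_{ij}}$ that correspond to edges of this forest.

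The resulting ring can be built one variable at a time, by polynomial extensions and cyclic covers whose deck transformations extend to the whole ring. Given an invariant valuation, we choose such a tower adapted to it. At each step, we compare the change in the $S$-invariant with the relative log discrepancy over the valued field built so far. This comparison is a one-variable analogue of the estimates in \cite{Zhu20,AZ22}. The transportation plan then shows that the sum of the estimates has the correct sign.

\subsubsection{Deformations}
Openness now gives K-semistability of the general member. To get K-stability, we compute the automorphism group of the forest singularity and find a first order deformation that no one-parameter subgroup destabilizes. This step follows the familiar principle that K-stability near a K-polystable point is governed by GIT; see \cite{Sze10,ABHX20}.

\subsection{Scope}
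All our results concern general coefficients, and the divisibility of the degrees by the weights is essential in Theorem \ref{t:main}. We do not prove the conjecture that every smooth Fano complete intersection other than a linear space or a quadric is K-stable.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{s:prelim} collects the results that we quote and proves the one-variable estimate. Section \ref{s:forest} treats forest singularities, and Section \ref{s:deform} treats their deformations. The statements above are deduced in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection*{Notation and conventions}
We work over $\bC$. The index $i$ labels equations, and $j,k,l$ label variables. The trivial valuation counts as quasi-monomial. For a graded ring $R$, the group of graded automorphisms is $\Aut(R)$. If $\lambda$ is a one-parameter subgroup of $\Aut(R)$, then $\wt_\lambda$ assigns to an element the smallest weight that occurs in it.

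\subsection{Cones}\label{ss:cones}
Let $R=\bC[x_1,\dots,x_N]/(f_1,\dots,f_r)$ be a weighted homogeneous complete intersection, with coprime positive integer weights, such that $Y=\Spec R$ is klt and no $x_j$ vanishes on $Y$. We recall some standard facts; see \cite{Kol04}.

There is an ample $\bQ$-divisor $H$ on $X=\Proj R$ with $R=\bigoplus_m H^0(X,\lfloor mH\rfloor)$. Its orbifold divisor is $\Delta=\sum_P(1-1/q_P)P$, where $q_P$ is the denominator of the coefficient of $P$ in $H$. The pair $(X,\Delta)$ is log Fano and $-K_X-\Delta\sim_\bQ IH$. Conversely, the cone over a log Fano pair with such an $H$ is klt. The same holds over a smooth base, and a flat family of these cones gives a $\bQ$-Gorenstein family of log Fano pairs.

A divisor $E$ over $X$ gives a $\bG_m$-invariant divisorial valuation $v_E$ centered on $Y$. Its value on $b\in R_m$ is the order along $E$ of $\mathrm{div}(b)+mH$, and $A_Y(v_E)=A_{X,\Delta}(E)$.

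A $\bG_m$-action on $(X,\Delta)$ lifts to $R$, since $H$ is linearly equivalent to an invariant $\bQ$-divisor. Two valuations of $R$ that agree on $K(X)$ differ on homogeneous elements by a multiple of the degree. Hence an integer valued $\bG_m$-invariant valuation of $R$ that induces a product test configuration equals $\wt_\lambda$ for some $\lambda\colon\bG_m\to\Aut(R)$.

\subsection{K-stability and local volumes}
The stability threshold of a log Fano pair is $\delta(X,\Delta)=\inf_E A_{X,\Delta}(E)/S_{X,\Delta}(E)$. The pair is K-semistable if and only if $\delta\ge1$ \cite{Fuj19,Li17,BJ20}. We use the following results.

\begin{thm}\label{t:K}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item \cite{Zhu21} Let a reductive group $G$ act on $(X,\Delta)$. If $\delta(X,\Delta)<1$, then $\delta(X,\Delta)$ is the infimum of $A/S$ over the $G$-invariant prime divisors over $X$. If $A\ge S$ on all such divisors, with equality only for those inducing product test configurations, then $(X,\Delta)$ is K-polystable.
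\item \cite{BLX22,LXZ22} In a $\bQ$-Gorenstein family of log Fano pairs over a normal base, $\min\{1,\delta\}$ is constructible and lower semicontinuous, and K-stability of geometric fibers is an open condition.
\item \cite{LX14,LWX21} If $(X,\Delta)$ is K-semistable and not K-stable, then it has a nontrivial special test configuration with K-semistable central fiber. If $(X,\Delta)$ is K-polystable, then every such test configuration is a product.
\item \cite[Section 5]{ABHX20} Consider a family of K-semistable log Fano pairs over a DVR $A$ essentially of finite type over $\bC$. A special test configuration of the generic fiber with K-semistable central fiber extends to a $\bG_m$-equivariant family of K-semistable log Fano pairs over $\mathbb A^1_A$, which agrees with the given family over $\bG_{m,A}$.
\end{enumerate}
\end{thm}

For an $n$-dimensional klt singularity, $\hvol(0,Y)$ is the infimum of $A_Y(v)^n\vol(v)$ over the valuations centered at $0$.

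\begin{thm}\label{t:local}\hfill
\begin{enumerate}
\item \cite{Blu18,Xu20,XZ21} The infimum is attained by a quasi-monomial valuation, which is unique up to scaling. In particular, it is invariant under every automorphism of $0\in Y$.
\item \cite{BL21,Xu20} In a $\bQ$-Gorenstein family of klt singularities, $\hvol$ is constructible and lower semicontinuous.
\end{enumerate}
\end{thm}

\subsection{Valuations and differential forms}\label{ss:forms}
Let $v$ be a quasi-monomial valuation of a function field $K$ of transcendence degree $m$, and let $\omega$ be a nonzero rational $m$-form. Choose a log smooth model on which $v$ is monomial, and write $\omega$ as a function $h$ times a local generator of the log canonical sheaf. We set $v(\omega):=v(h)$. This number has the following standard properties (cf.\ \cite{JM12}).
\begin{enumerate}
\item It is independent of the model, and is unchanged when $v$ is extended to a finite extension of $K$.
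\item We have $v(d\log z_1\wedge\dots\wedge d\log z_m)\ge0$ for all $z_1,\dots,z_m\in K^\times$. Equality holds when the $z_j$ form a transcendence basis in which $v$ is monomial, and such a basis exists.
\item If $v$ is centered on $Y$ and $\Omega$ generates $\omega_Y$, then $A_Y(v)=v(\Omega)$.
\end{enumerate}

\subsection{Adding one variable}
Let $B$ be a graded domain generated by finitely many elements of positive \emph{real} degree, and let $v$ be a quasi-monomial valuation that is nonnegative on $B$. In each graded piece, choose a basis compatible with the filtration induced by $v$. With $b$ running through the union of these bases, set
\[
M_B(\tau):=\frac{\sum_b v(b)\,e^{-\tau\deg b}}{\sum_b e^{-\tau\deg b}}
\quad\text{and}\quad
s(B,v):=\limsup_{\tau\to0^+}\tau M_B(\tau).
\]
In the setting of Section \ref{ss:cones}, the average of $v_E$ on a compatible basis of $R_m$ is $m\,(S_{X,\Delta}(E)/I+o(1))$. The mean degree with respect to the weights $e^{-\tau\deg b}$ is asymptotic to $n/\tau$. Therefore
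\begin{equation}\label{e:S}
S_{X,\Delta}(E)=\kappa\cdot s(R,v_E),\qquad\text{where }\kappa=I/n.
\end{equation}

\begin{lem}\label{l:step}
Let $B\subset B'=B[x]$ be graded domains as above, with $x\neq0$ homogeneous of degree $a$. Let $v$ be a quasi-monomial valuation that is nonnegative on $B'$.
\begin{enumerate}
\item Suppose $x$ is transcendental over $B$. Set $\rho:=v(\omega\wedge dx)-v(\omega)$, where $\omega$ is any nonzero top form of $\Frac B$. Then
\[
v(x)\le\rho\quad\text{and}\quad s(B',v)\le s(B,v)+\rho/a.
\]
If $v(x)=\rho$, then $v(\sum_m b_mx^m)=\min_m v(b_mx^m)$ for all $b_m\in B$.
\item Suppose $x^e\in B$ and that, for every $e$-th root of unity $\zeta$, the rule $x\mapsto\zeta x$ defines a $B$-automorphism of $B'$ preserving $v$. Then $s(B',v)=s(B,v)$, and $v(\sum_{m<e} b_mx^m)=\min_m v(b_mx^m)$ for all $b_m\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\omega$ to be a wedge of logarithmic differentials with $v(\omega)=0$. For $0\ne p\in B'$, we have $\omega\wedge d\log p=(\partial_xp/p)\,\omega\wedge dx$. Section \ref{ss:forms}(2) gives
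\[
v(\partial_xp)\ge v(p)-\rho.
\]
If $p$ has degree $m$ in $x$ and leading coefficient $b_m$, then differentiating $m$ times yields
\begin{equation}\label{e:lead}
v(p)\le v(b_m)+m\rho.
\end{equation}
The case $p=x$ is $v(x)\le\rho$.

Filter each graded piece of $B'$ by the degree in $x$. The sum of the values of $v$ on a compatible basis is additive over the successive quotients, taken with their quotient filtrations. The $m$-th quotient is a graded piece of $B$, and by \eqref{e:lead} its filtration is bounded above by $v+m\rho$. Hence
\[
M_{B'}(\tau)\le M_B(\tau)+\rho\,\frac{\sum_{m\ge0} me^{-\tau am}}{\sum_{m\ge0} e^{-\tau am}}=M_B(\tau)+\frac{\rho}{e^{a\tau}-1},
\]
which gives the bound on $s$. If $v(x)=\rho$, then \eqref{e:lead} says $v(b_mx^m)\ge v(p)$. Subtracting the leading term and repeating shows that every term of $p$ has value at least $v(p)$.

For (2), note that $B'=\bigoplus_{m<e}Bx^m$ is the decomposition into eigenspaces. The projections onto the summands are linear combinations of automorphisms preserving $v$, so they do not decrease $v$. This proves the formula for $v$. It follows that $0\le M_{B'}-M_B\le(e-1)v(x)$, and so $s(B',v)=s(B,v)$.
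\end{proof}

\section{Forest singularities}\label{s:forest}

In this section, the weights $a_j$ and the degrees $d_i$ are positive real numbers.

\subsection{Setup}

\begin{defn}\label{d:forest}
Let $0<\theta\le\min_ja_j$. A \emph{forest of level $\theta$} is a bipartite graph $\Gamma$ without cycles, whose vertices are the equations and the variables, together with a number $\pi_{ij}>0$ for each edge $i\sim j$, such that
\begin{enumerate}
\item $e_{ij}:=d_i/a_j$ is an integer $\ge2$ for each edge,
\item $\sum_j\pi_{ij}=d_i-\theta>0$ for each $i$, and
\item $\sum_i\pi_{ij}\le a_j-\theta$ for each $j$.
\end{enumerate}
\end{defn}

Summing (2) and (3) gives $\theta\le\kappa:=I/n$, with equality exactly when (3) is an equality for all $j$. Since $\pi_{ij}\le d_i/2-\theta<(d_i-\theta)/2$, every equation has at least three neighbors.

Given such a forest, we set
\[
f_i:=\sum_{j\sim i}x_j^{e_{ij}},\qquad R:=\bC[x_1,\dots,x_N]/(f_1,\dots,f_r),\qquad Y_\Gamma:=\Spec R.
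\]
Let $G$ be the group of diagonal matrices that multiply each $f_i$ by a scalar. It is reductive and contains the torus defining the grading.

For an edge $i\sim j$, the \emph{branch} at $j$ is the connected component of $j$ after that edge is deleted. For $m\in\bZ$, let $\gamma_{ij}^m$ multiply $x_l$ by $\exp(2\pi\sqrt{-1}\,ma_l/d_i)$ for $l$ in the branch and fix the other variables. It rescales the equations in the branch and fixes all the others, including $f_i$. Thus $\gamma_{ij}^m\in G$. As $m$ varies, it multiplies $x_j$ by every $e_{ij}$-th root of unity.

\subsubsection{Towers}\label{sss:towers}
Choose a variable as a root in each component of $\Gamma$. Each equation then has one parent variable, and its other neighbors are its children. Choose a child $\sigma(i)$ of each equation $i$. Let $J$ be the set of the remaining $n$ variables, which we call \emph{free}.

Order the variables by their distance from the roots, with the free variables first at each distance. Then $f_i=0$ expresses $x_{\sigma(i)}^{e_{i\sigma(i)}}$ as a polynomial in earlier variables. Hence $R$ is finite over $\bC[x_j:j\in J]$, and $Y_\Gamma$ is a complete intersection of dimension $n$. Solving the equations in order produces points of $Y_\Gamma$ with all coordinates nonzero. The matrix $(\partial f_i/\partial x_{\sigma(i')})$ is triangular, so $Y_\Gamma$ is smooth at such points. Up to a constant, the generator of its dualizing sheaf is
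\begin{equation}\label{e:Omega}
\Omega=\frac{\bigwedge_{j\in J}dx_j}{\prod_i x_{\sigma(i)}^{e_{i\sigma(i)}-1}}.
\end{equation}
This discussion only uses that $\Gamma$ has no cycles and that each equation has at least two neighbors.

\begin{lem}\label{l:normal}
The singular locus of $Y_\Gamma$ is the union of the sets
$Z_i:=Y_\Gamma\cap\{x_j=0\text{ for all }j\sim i\}$.
Each $Z_i$ has codimension at least two and contains a point at which all the other coordinates are nonzero. In particular, $R$ is a normal domain.
\end{lem}

\begin{proof}
The differential $df_i$ vanishes on $Z_i$, so $Z_i$ lies in the singular locus. At a point outside all the $Z_i$, each equation involves at least two nonzero coordinates. Applying Section \ref{sss:towers} to the subforest of nonzero coordinates shows that the point is smooth.

Two equations share at most one variable. So after deleting $i$ and its neighbors, each remaining equation has at least two neighbors. Section \ref{sss:towers} now gives the required point and $\dim Z_i\le(N-3)-(r-1)=n-2$. Thus $Y_\Gamma$ is normal by Serre's criterion, and it is connected since it is a cone.
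\end{proof}

\subsection{The main estimate}

\begin{prop}\label{p:estimate}
Let $\Gamma$ be a forest of level $\theta$.
\begin{enumerate}
\item The variety $Y_\Gamma$ is klt.
\item Every $G$-invariant quasi-monomial valuation $v$ centered on $Y_\Gamma$ satisfies
\[
A_{Y_\Gamma}(v)\ge\theta\cdot s(R,v).
\]
\item If $\theta<\min_ja_j$ and equality holds in (2), then the $f_i$ are homogeneous for the weights $v(x_j)$, and $v$ is the valuation defined by these weights.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be any quasi-monomial valuation centered on $Y_\Gamma$. Set
\[
t_j:=v(x_j)/a_j\ge0\quad\text{and}\quad u_i:=\min_{j\sim i}t_j.
\]
The monomial $x_j^{e_{ij}}$ has value $d_it_j$. Since $f_i=0$ in $R$, the minimum $u_i$ is attained at least twice, hence at a child of $i$. We choose $\sigma$ so that $t_{\sigma(i)}=u_i$ for all $i$.

Adjoin the variables in the order of Section \ref{sss:towers}. This gives a tower of graded subrings from $\bC$ to $R$. The $r$ steps that adjoin some $x_{\sigma(i)}$ are finite, so the $n$ free steps are transcendental. For $j\in J$, let $\rho_j\ge a_jt_j$ be the number attached to that step by Lemma \ref{l:step}(1). Finite steps do not change the value of a top form. Therefore $v(\bigwedge_{j\in J}dx_j)=\sum_{j\in J}\rho_j$, and \eqref{e:Omega} gives
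\[
A_{Y_\Gamma}(v)=\sum_{j\in J}\rho_j-\sum_i(d_i-a_{\sigma(i)})u_i.
\]
Using $t_{\sigma(i)}=u_i$, we rewrite this as
\begin{equation}\label{e:key}
A_{Y_\Gamma}(v)-\theta\sum_{j\in J}\frac{\rho_j}{a_j}
=\sum_{j\in J}\Big(1-\frac\theta{a_j}\Big)(\rho_j-a_jt_j)+P,
\end{equation}
where, by Definition \ref{d:forest},
\[
P:=\sum_{j=1}^N(a_j-\theta)t_j-\sum_i(d_i-\theta)u_i\ \ge\ \sum_{i\sim j}\pi_{ij}(t_j-u_i)\ \ge\ 0.
\]
Thus the right hand side of \eqref{e:key} is nonnegative.

Suppose $v$ is centered in the singular locus. By Lemma \ref{l:normal}, there is an $i$ with $t_j>0$ for all $j\sim i$. The equation $i$ has at least two children, so one of them is free. Hence \eqref{e:key} gives $A_{Y_\Gamma}(v)\ge\theta\sum_{j\in J}t_j>0$. This proves (1).

Now assume $v$ is $G$-invariant. The elements $\gamma^m_{i\sigma(i)}$ fix all the variables preceding $x_{\sigma(i)}$, so Lemma \ref{l:step}(2) applies to each finite step. Combining the two parts of that lemma gives $s(R,v)\le\sum_{j\in J}\rho_j/a_j$. Together with \eqref{e:key}, this proves (2).

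In the setting of (3), the right hand side of \eqref{e:key} vanishes. So $\rho_j=v(x_j)$ for all $j\in J$, and $t_j=u_i$ for all edges. The second condition says that each $f_i$ is homogeneous for the weights $v(x_j)$. By the first condition and Lemma \ref{l:step}, the monomials $x^\alpha$ with $\alpha_{\sigma(i)}<e_{i\sigma(i)}$ form a basis of $R$ on which $v(\sum c_\alpha x^\alpha)=\min_{c_\alpha\ne0}v(x^\alpha)$. This proves (3).
\end{proof}

\subsection{Stability and volume}

\begin{cor}\label{c:forestK}
Suppose the $a_j$ are coprime integers, and let $(X_\Gamma,\Delta_\Gamma)$ be the quotient of $Y_\Gamma\setminus0$. Then $\delta(X_\Gamma,\Delta_\Gamma)\ge\theta/\kappa$. If $\theta=\kappa<\min_ja_j$, then $(X_\Gamma,\Delta_\Gamma)$ is K-polystable.
\end{cor}

\begin{proof}
If $E$ is a $G$-invariant prime divisor over $X_\Gamma$, then $v_E$ is $G$-invariant. By \eqref{e:S} and Proposition \ref{p:estimate}(2), we have $A(E)\ge(\theta/\kappa)S(E)$. If $\theta=\kappa<\min_ja_j$ and equality holds, then $E$ induces a product test configuration by Proposition \ref{p:estimate}(3). Since $\theta/\kappa\le1$, both claims follow from Theorem \ref{t:K}(1).
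\end{proof}

\begin{cor}\label{c:forestvol}
If $\theta=\kappa$, then $\hvol(0,Y_\Gamma)\ge(n\theta)^n\prod_id_i/\prod_ja_j$.
\end{cor}

\begin{proof}
Let $v$ be the minimizer. It is quasi-monomial and $G$-invariant by Theorem \ref{t:local}(1). Hence the homogeneous basis $\{b\}$ used to define $M_R$ is compatible with $v$ on all of $R$, and
\[
\sum_be^{-\tau v(b)}\sim\vol(v)\,\tau^{-n}\qquad(\tau\to0^+).
\]
The Hilbert series is $\chi(\tau):=\sum_be^{-\tau\deg b}=\prod_i(1-e^{-\tau d_i})/\prod_j(1-e^{-\tau a_j})$. So $\tau^n\chi(\tau)\to\prod d_i/\prod a_j$, and the mean degree $D(\tau):=-\chi'(\tau)/\chi(\tau)$ satisfies $\tau D(\tau)\to n$.

Set $\mu:=n\theta/A_{Y_\Gamma}(v)$. Jensen's inequality gives
\[
\sum_be^{-\mu\tau v(b)}\ \ge\ \chi(\tau)\exp\big(\tau D(\tau)-\mu\tau M_R(\tau)\big).
\]
By Proposition \ref{p:estimate}(2), we have $\mu\, s(R,v)\le n$. Multiplying by $\tau^n$ and letting $\tau\to0^+$ gives $\mu^{-n}\vol(v)\ge\prod d_i/\prod a_j$, as required.
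\end{proof}

In the weighted homogeneous case, forests are supplied by the north-west corner rule of linear programming.

\begin{lem}\label{l:intervals}
Let $0<\theta\le\min_ja_j$ with $\theta<\min_i d_i$ and $\theta\le\kappa$. Suppose that $d_i/a_j$ is an integer $\ge2$ whenever $a_j>\theta$. Then there is a forest of level $\theta$.
\end{lem}

\begin{proof}
Starting at $0$, lay out consecutive intervals of lengths $d_i-\theta$. Do the same with the lengths $a_j-\theta$. The second row is at least as long as the first, because $\theta\le\kappa$. Let $\pi_{ij}$ be the length of the overlap of the $i$-th interval of the first row with the $j$-th interval of the second, and join $i$ to $j$ if $\pi_{ij}>0$. When the overlaps are listed from left to right, each edge has an endpoint that has not occurred before. So there are no cycles.
\end{proof}

\section{Deformations}\label{s:deform}

\subsection{Statement of main result}
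Throughout this section, the weights and degrees are as in Theorem \ref{t:main} and $\kappa<a_1$. We fix a forest $\Gamma$ of level $\kappa$ and keep the notation $f_i$, $R$, $G$. Since $\sum_i\pi_{ij}=a_j-\kappa>0$, every variable occurs in some equation.

\begin{thm}\label{t:deform}
Let $h_i=\sum_{j=1}^Nc_{ij}x_j^{e_{ij}}$ with general real coefficients. For general $t\in\bC$, the orbifold quotient of the cone $\{f_1+th_1=\dots=f_r+th_r=0\}$ is K-stable.
\end{thm}

\subsection{Automorphisms}
The identity component $T$ of $G$ consists of the weighted scalings of the connected components of $\Gamma$. Let $Q_i$ be the set of variables that occur only in $f_i$ and have $e_{ij}=2$. The group $\SO(Q_i)$ of the quadratic form $q_i:=\sum_{j\in Q_i}x_j^2$ fixes all the equations and commutes with $T$.

\begin{lem}\label{l:aut}
The identity component of $\Aut(R)$ is $T\cdot\prod_i\SO(Q_i)$.
\end{lem}

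\begin{proof}
An element of the Lie algebra of $\Aut(R)$ is a degree zero derivation $D$ of $\bC[x_1,\dots,x_N]$ that preserves the ideal $(f_1,\dots,f_r)$. In particular, each $Df_i$ lies in the monomial ideal $\mathfrak a:=(x_l^{e_{i'l}}:i'\sim l)$.

Suppose a monomial $x^\alpha\ne x_j$ occurs in $Dx_j$. It has degree $a_j$, so it does not involve $x_j$. Let $i\sim j$ be an equation of smallest degree, and consider $p:=x_j^{e_{ij}-1}x^\alpha$. By the choice of $i$, and since $d_{i'}>a_j$ for all $i'$, we have $p\notin\mathfrak a$. So $p$ must cancel in
\[
Df_i=\sum_{k\sim i}e_{ik}\,x_k^{e_{ik}-1}Dx_k.
\]
Hence $x_k^{e_{ik}-1}$ divides $x^\alpha$ for some $k\sim i$ with $k\ne j$. Its degree is $d_i-a_k\ge d_i/2\ge a_j$. This forces $e_{ij}=e_{ik}=2$ and $x^\alpha=x_k$. The cancellation also shows that the coefficient of $x_j$ in $Dx_k$ is the negative of the coefficient of $x_k$ in $Dx_j$. Thus $Dx_j$ is a linear form in the neighbors of $i$.

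We claim that $j\in Q_i$. If not, then $j\sim i'$ for some $i'\ne i$, and $k\not\sim i'$ because $\Gamma$ has no cycles. By Lemma \ref{l:normal}, there is a point $y\in Z_{i'}$ whose only vanishing coordinates are the neighbors of $i'$. Near $y$, the singular locus equals $Z_{i'}$. The flow of $D$ preserves the singular locus, so $(Dx_j)(y)=0$. The same holds at $\gamma^1_{ik}(y)$. Among the neighbors of $i$, the element $\gamma^1_{ik}$ changes the sign of $x_k$ and fixes the rest. As $x_k(y)\neq0$, the coefficient of $x_k$ in $Dx_j$ is zero, a contradiction. By symmetry, $k\in Q_i$ as well.

After subtracting an element of $\bigoplus_i\mathfrak{so}(Q_i)$, we may therefore assume that $Dx_j=t_ja_jx_j$ for all $j$. Then $\sum_{j\sim i}t_jx_j^{e_{ij}}$ vanishes on $Y_\Gamma$. On $Y_\Gamma$, the tuple $(x_j^{e_{ij}})_{j\sim i}$ takes every value with sum zero, since the other equations can be solved by moving outward from $i$. So $t_j$ is constant on the neighbors of each $i$, and $D$ lies in the Lie algebra of $T$.
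\end{proof}

\subsection{First order deformations}
The space of graded first order deformations of $R$ is
\[
V:=\Big(\bigoplus_iR_{d_i}\Big)\Big/\big\{(Df_i)_i\ \big|\ D\text{ is a degree zero derivation of }\bC[x_1,\dots,x_N]\big\}.
\]
Let $\lambda$ be a one-parameter subgroup of $\Aut(R)$. By Lemma \ref{l:aut}, it acts linearly on the variables and each $f_i$ is $\lambda$-homogeneous. We grade $V$ by giving a $\lambda$-homogeneous element $p$ of the $i$-th summand the weight $\wt_\lambda(p)-\wt_\lambda(f_i)$. We write $V_{\ge0}(\lambda)$ for the part of nonnegative weight, and call $\lambda$ \emph{trivial} if it lies in the torus defining the grading.

\begin{lem}\label{l:stable}
If $h=(h_1,\dots,h_r)$ is as in Theorem \ref{t:deform} and $[h]\in V_{\ge0}(\lambda)$, then $\lambda$ is trivial.
\end{lem}

\begin{proof}
After passing to a multiple, write $\lambda=\lambda_T\prod_i\lambda_i$ with $\lambda_i$ in $\SO(Q_i)$. For each component $C$ of $\Gamma$, there is a number $t_C$ such that $\lambda_T$ gives $x_j$ the weight $t_Ca_j$ for $j\in C$. Let $C(i)$ denote the component containing $i$. We use two kinds of equivariant quotients of $V$.

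First, suppose $|Q_i|\ge2$ and $i'\ne i$. Setting the variables outside $Q_i$ to zero kills every partial derivative of $f_{i'}$ and every equation other than $f_i$. So projection to the $i'$-th summand induces a map
\[
V\to U:=\big(\bC[x_j:j\in Q_i]/(q_i)\big)_{d_{i'}}.
\]
The subgroup $\lambda_T$ acts on $U$ with weight $d_{i'}(t_{C(i)}-t_{C(i')})$. The image of $h$ is $\bar h=\sum_{j\in Q_i}c_{i'j}x_j^{e}$ for some $e\ge2$.

The space $U$ is the complexification of a real representation of the compact form of $\SO(Q_i)$, and $\bar h$ is real. Hence $\bar h$ has minimal norm in its orbit, and the orbit is closed \cite{KN79}. Its stabilizer is finite. Indeed, if a skew matrix $(m_{jk})$ annihilates $\bar h$, then evaluating at the isotropic vector with $x_j=1$, $x_k=\sqrt{-1}$ and all other coordinates zero gives
\[
m_{jk}\big(c_{i'j}-c_{i'k}(\sqrt{-1})^{e-2}\big)=0,
\]
and $|c_{i'j}|\ne|c_{i'k}|$. Consequently $\bar h\ne0$, and $\bar h$ has a component of negative $\lambda_i$-weight unless $\lambda_i=1$.

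Second, let $C$ be a component containing no equation with $|Q_i|\ge2$, and let $i'\notin C$. Setting the variables outside $C$ to zero similarly gives a map $V\to(R_C)_{d_{i'}}$, where $R_C$ is the ring of the tree $C$. Here $\lambda$ acts with the single weight $d_{i'}(t_C-t_{C(i')})$. The image of $h$ is nonzero, because $x_j^{e_{i'j}}\ne0$ in $R_C$ and the coefficients are general.

So for every component $C$ and every $i'\notin C$, the class $[h]$ has a component of weight at most $d_{i'}(t_C-t_{C(i')})$. Every component of $\Gamma$ contains an equation. Hence $[h]\in V_{\ge0}(\lambda)$ forces all the $t_C$ to be equal. Now $\lambda_T$ acts trivially on $V$. Since $r\ge2$, the first kind of quotient is available for each $i$ with $|Q_i|\ge2$, and it shows that $\lambda_i=1$.
\end{proof}

\subsection{Specializing test configurations}

\begin{lem}\label{l:specialize}
Let $A$ be the local ring of a smooth complex curve at a point, with uniformizer $\varpi$. Let $\cR$ be a flat family of weighted homogeneous complete intersections over $A$ with $\cR/\varpi\cR=R$. Suppose the quotient of its geometric generic fiber is not K-stable. Then, after replacing the curve by a finite cover, $\cR$ has a multiplicative $\bZ$-filtration $F$ by graded submodules such that
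\begin{enumerate}
\item the Rees algebra $\cN=\bigoplus_m z^{-m}F^m\cR$ is finitely generated and flat over $A[z]$, and
\item $F$ induces on $R$ the filtration of $\wt_\lambda$ for a nontrivial $\lambda\colon\bG_m\to\Aut(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient of the special fiber is K-polystable by Corollary \ref{c:forestK}. By Theorem \ref{t:K}(2)--(4), after a finite cover there is an equivariant family $(\fX,\fD)$ of K-semistable pairs over $\Spec A[z]$ that extends a nontrivial special test configuration of the generic fiber.

Choose the $\bQ$-divisor $H$ on $\Proj\cR$ to be horizontal, and let $\fH$ be the closure of $H\times\bG_m$ in $\fX$. Its orbifold divisor is $\fD$. Since $\{z=0\}$ is irreducible and principal, $I\fH\sim_\bQ-K_\fX-\fD$. Hence
\[
\cN:=\bigoplus_mH^0(\fX,\lfloor m\fH\rfloor)
\]
is finitely generated and klt, and in particular Cohen--Macaulay. Its fibers over $A[z]$ all have dimension $n$, so it is flat. The $\bG_m$-action exhibits $\cN$ as the Rees algebra of a filtration $F$ of $\cR$. This gives (1).

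The ring $\cN/(\varpi,z)$ is Cohen--Macaulay, and its spectrum is irreducible. At the generic point of the fiber $\varpi=z=0$ of $\fX$, that fiber is reduced and $\fH$ is Cartier. So $\cN/(\varpi,z)$ is generically reduced, and hence a domain. By flatness, it is the associated graded ring of the filtration induced on $R$. This filtration therefore comes from a valuation. The corresponding test configuration is $\fX_{\varpi=0}$, which is a product by Theorem \ref{t:K}(3). By Section \ref{ss:cones}, the valuation is $\wt_\lambda$ for some $\lambda$.

If $\lambda$ were trivial, then by flatness the filtration of the generic fiber would have a single jump in each degree. Its test configuration would then be trivial, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:deform}]
Suppose the statement fails. By Theorem \ref{t:K}(2), the geometric generic fiber over the $t$-line is not K-stable. Apply Lemma \ref{l:specialize} to $\cR=A[x]/(f+th)$, where now $t$ is a unit times $\varpi^\ell$ for some $\ell\ge1$.

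Choose homogeneous linear coordinates on $R$ that diagonalize $\lambda$, and lift them to bihomogeneous elements of $\cN$. These generate $\cN$ over $A[z]$ by Nakayama's lemma. By flatness, the $f_i$ lift to bihomogeneous generators of the ideal of relations. Setting $z=1$, we obtain a second presentation
\[
\cR\cong A[x]/(\tilde f_1,\dots,\tilde f_r),\qquad \tilde f_i\equiv f_i \bmod\varpi,\qquad \wt_\lambda(\tilde f_i)\ge\wt_\lambda(f_i),
\]
by an isomorphism that is the identity modulo $\varpi$.

Recall that a graded deformation of $R$ that is trivial modulo $\varpi^m$ has a Kodaira--Spencer class of order $m$ in $V$. This class does not depend on the trivialization, since $\Aut(R)$ is smooth and so automorphisms of the trivial deformation lift. By the first presentation, the class of $\cR$ is zero for $m<\ell$ and is a nonzero multiple of $[h]$ for $m=\ell$.

Suppose that $\tilde f\equiv f+\varpi^mg\bmod\varpi^{m+1}$ with $1\le m\le\ell$. Then $g$ has nonnegative weights. If $m<\ell$, then $[g]=0$, so $g_i=Df_i+\sum_{i'}p_{ii'}f_{i'}$ for a derivation $D$ and polynomials $p_{ii'}$. The $f_i$ are $\lambda$-homogeneous, so we may discard the parts of $D$ and $(p_{ii'})$ that contribute negative weights. The coordinate change $x\mapsto x-\varpi^mDx$ and the change of generators by $1-\varpi^m(p_{ii'})$ then preserve the inequalities $\wt_\lambda(\tilde f_i)\ge\wt_\lambda(f_i)$ and replace $m$ by $m+1$.

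Repeating this, we reach $m=\ell$. Then $[h]$ is a multiple of $[g]\in V_{\ge0}(\lambda)$. Since $\lambda$ is nontrivial, this contradicts Lemma \ref{l:stable}.
\end{proof}

\section{Proof of main results}\label{s:proofs}

\subsection{K-stability}

\begin{proof}[Proof of Theorem \ref{t:main}]
For each $i$, the monomials $x_j^{e_{ij}}$ have no common zero outside the origin. So $Y\setminus0$ is smooth by Bertini's theorem. Since $I>0$, we have $N>2r$ and $Y$ is klt.

Set $\theta:=\min\{\kappa,a_1\}$, and let $\Gamma$ be a forest of level $\theta$ given by Lemma \ref{l:intervals}. The cone $Y_\Gamma$ belongs to both parameter spaces in the statement. Corollary \ref{c:forestK} and Theorem \ref{t:K}(2) give
\begin{equation}\label{e:lower}
\delta(X,\Delta)\ge\theta/\kappa=\min\{1,na_1/I\}.
\end{equation}
If $I<na_1$, then both parameter spaces contain a K-stable member by Theorem \ref{t:deform}. So (1) follows from openness.

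Now assume $I\ge na_1$. The section $Y':=Y\cap\{x_1=0\}$ is a general complete intersection of the same type, of index $I-a_1>0$. It is therefore klt. The valuation $v=\ord_{Y'}$ has $A_Y(v)=1$ and $\gr_v\mathcal O(Y)=\mathcal O(Y')[x_1]$, so $s(\mathcal O(Y),v)=1/a_1$. By \eqref{e:S}, we get $\delta(X,\Delta)\le a_1/\kappa=na_1/I$. Together with \eqref{e:lower}, this proves (3) and the K-semistability in (2).

When $I=na_1$, the valuation $v$ induces a special test configuration with Futaki invariant zero. If it were a product, then $Y\cong Y'\times\bC$ by Section \ref{ss:cones}. This is impossible, because $Y'\times\bC$ is singular along a line and $Y$ has an isolated singularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:SE}]
By \cite{CS19}, the metric exists if and only if the polarized cone $Y$ is K-polystable. For an integral Reeb vector, this is equivalent to the K-polystability of $(X,\Delta)$; see \cite{LWX21}. Now apply Theorem \ref{t:main}.
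\end{proof}

\subsection{Local volumes}
We return to arbitrary exponents $e_{ij}\ge2$. Call a pair $(i,j)$ \emph{tight} for $a\in\bR^N_{>0}$ if $e_{ij}a_j=d_i(a)$.

\begin{prop}\label{p:minimizer}
Let $a\in\bR_{>0}^N$, and set $d_i:=d_i(a)$ and $\kappa:=(\sum a_j-\sum d_i)/n$. Suppose there is a forest $\Gamma$ of level $\kappa$ all of whose edges are tight. If $Y$ is defined by \eqref{e:hamm} with general coefficients, then $\wt_a$ is a valuation on $Y$ that minimizes the normalized volume, and
\[
\hvol(0,Y)=(n\kappa)^n\prod_id_i\Big/\prod_ja_j.
\]
\end{prop}

\begin{proof}
The singularity $Y_\Gamma$ is a klt complete intersection obtained by specializing the coefficients $c_{ij}$. Hence Corollary \ref{c:forestvol} and Theorem \ref{t:local}(2) give the inequality $\ge$.

The $a$-initial forms of the equations of $Y$ are general combinations of the tight monomials. The cone $Y_0$ that they define also specializes to $Y_\Gamma$, so it is a normal complete intersection. Thus the initial forms generate the initial ideal, and $\wt_a$ is a valuation on $Y$ with associated graded ring $\mathcal O(Y_0)$. The Hilbert series gives $\vol(\wt_a)=\prod d_i/\prod a_j$.

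Choose a set $J$ of $n$ variables such that the Jacobian minor of the initial forms in the other $r$ variables is nonzero on $Y_0$. The $x_j$ with $j\in J$ are then algebraically independent on $Y_0$, so $\wt_a$ is monomial in them. The corresponding minor of the equations of $Y$ has value $\sum_id_i-\sum_{j\notin J}a_j$. By Section \ref{ss:forms},
\[
A_Y(\wt_a)=\sum_ja_j-\sum_id_i=n\kappa.
\]
So $\wt_a$ attains the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vol}]
Since $0\in Y$ is klt, the pair $(Y,\varepsilon\sum_j\{x_j=0\})$ is lc at $0$ for some $\varepsilon>0$. Applying inversion of adjunction \cite{Kaw07} $r$ times shows that
\[
\Big(\bC^N,\ \sum_i\{f_i=0\}+\varepsilon\sum_j\{x_j=0\}\Big)
\]
is lc at $0$. Testing on monomial valuations gives $\sum a_j-\sum d_i(a)\ge\varepsilon\sum a_j$. Hence $\Phi$ tends to $+\infty$ at infinity in $[1,\infty)^N$, and it attains its minimum at some point $a$. Write $d_i=d_i(a)$.

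The function $u-\log u$ is increasing for $u\ge1$. So $-(d_i(a)-\log d_i(a))$ is the maximum over $j$ of the smooth functions $-(e_{ij}a_j-\log(e_{ij}a_j))$. The first order condition at a minimum of a sum of such maxima gives numbers $\nu_{ij}\ge0$, supported on tight pairs, such that $\sum_j\nu_{ij}=1$ and
\[
(a_j-1)-\sum_i\nu_{ij}(d_i-1)\ge0,
\]
with equality if $a_j>1$. If $a_j=1$, then the left hand side is nonpositive, so equality holds as well.

Thus $\pi_{ij}:=\nu_{ij}(d_i-1)$ is a nonnegative matrix supported on tight pairs, with row sums $d_i-1$ and column sums $a_j-1$. In particular $\kappa=1$. If the support of $\pi$ contains a cycle, then we add and subtract a constant alternately along the cycle until an entry vanishes. Repeating this produces a forest of level $1$ with tight edges. Proposition \ref{p:minimizer} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vol}]
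The function $\sum_j\max\{a_j-\theta,0\}-\sum_i(d_i-\theta)$ is convex in $\theta$, positive at $0$ and negative at $a_N$. So it has a unique zero in $(0,a_N)$.

Set $a_j':=\max\{a_j,\theta\}$. Then $d_i(a')=d_i$ and $\sum a_j'-\sum d_i=n\theta$, and $(i,j)$ is tight for $a'$ whenever $a_j'>\theta$. Lemma \ref{l:intervals} gives a forest of level $\theta$ for the weights $a'$, and its edges are tight. Now apply Proposition \ref{p:minimizer}.
\end{proof}

\end{document}
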